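\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\bmo}{bmo}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Off}{Off}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Entangled commutators by elementary averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
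\subjclass[2010]{42B20}
\keywords{Singular integrals, commutators, compactness, Zygmund dilations}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Li and Martikainen on the
$L^p\to L^q$ boundedness and compactness, $p\le q$, of commutators $[b,T]$ of
singular integrals adapted to Zygmund dilations. The lower bound comes from the
triangle inequality, without weak factorization or medians. One slicing argument
gives both the H\"older description of the symbols for $p<q$ and the constancy of
the symbol of a compact commutator. The off-diagonal upper bound follows by cutting
the test functions along a fine grid. This also proves the kernel formula for the
commutator, which the original proof gave only as an inequality.
\end{abstract}

\maketitle

\section{Introduction}
This note returns to the paper Li--Martikainen \cite{LM} on commutators
$[b,T]f:=bTf-T(bf)$ of singular integral operators (SIOs) on $\R^3$ adapted to the
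Zygmund dilations $(x_1,x_2,x_3)\mapsto(sx_1,tx_2,stx_3)$. The model operator is
convolution with the kernel $\sign(x_1x_2)/(x_1^2x_2^2+x_3^2)$ of Nagel--Wainger
\cite{NW}. The theory was developed by Ricci--Stein \cite{RS} and Fefferman--Pipher
\cite{FP}, and the non-convolution class used here is due to
Hyt\"onen--Li--Martikainen--Vuorinen \cite{HLMV}. Its kernels carry a parameter
$\theta\in(0,1]$, the rate of decay away from the set
$|x_3-y_3|=|x_1-y_1||x_2-y_2|$.

Symbols are measured on \emph{Zygmund rectangles} $R=I^1\times I^2\times I^3$, those
with $\ell(I^3)=\ell(I^1)\ell(I^2)$. For $\alpha\ge0$ put
\[
 \osc(b,R):=\frac1{|R|}\int_R|b-\ave{b}_R|,\quad
 \calO_\alpha(b,R):=\frac{\osc(b,R)}{|R|^\alpha},\quad
 \|b\|_{\bmo_Z^\alpha}:=\sup_R\calO_\alpha(b,R),
\]
where the supremum is over Zygmund rectangles, and write $\bmo_Z:=\bmo_Z^0$.

Let $1<p\le q<\infty$ and $\alpha:=1/p-1/q$. Four results are proved in \cite{LM}.
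First, non-degenerate kernels satisfy
\[
 \|b\|_{\bmo_Z^\alpha}\lesssim\Off_p^q\le\|[b,T]\|_{L^p\to L^q},
\]
where $\Off_p^q$ tests the commutator only on separated rectangles
(Theorem \ref{thm:lower} below). Second, for $\alpha>0$ the space $\bmo_Z^\alpha$
consists of the $2\alpha$-H\"older functions of $x_3$ alone (Theorem \ref{thm:holder}).
Third, $\|[b,T]\|_{L^p\to L^q}\lesssim\|b\|_{\bmo_Z^\alpha}$ for Zygmund
Calder\'on--Zygmund operators (CZOs) when $0<\alpha\le\theta$
(Theorem \ref{thm:upper}). Fourth, if the kernel is non-degenerate and
$[b,T]\colon L^p\to L^q$ is compact, then $b$ is constant (Theorem \ref{thm:compact}).
We reprove all four for every complex-valued $b\in L^1_{\loc}$. In particular, the
assumption $b\in L^s_{\loc}$, $s>1$, made in \cite{LM} for the second result and for
the case $p<q$ of the fourth, is not needed. The upper bound for $p=q$ is a separate
theorem of Airta--Li--Martikainen \cite{ALM}, which \cite{LM} quotes. We neither use
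nor reprove it.

We now compare the proofs, starting with the lower bound. In \cite{LM} it is obtained
from two rounds of the approximate weak factorization of Hyt\"onen \cite{Hyt}, and the
same route is taken for flag kernels in \cite{FLM}. The usual alternative is the median
method \cite{LOR,Hyt}, extended to complex symbols in \cite{WZ,HW}. More recently,
J.~Li and K.~Li \cite{LL} replace the kernel by a constant and absorb the error. For
first order commutators they distinguish two cases according to the size of a level set
of $b$. For bi-commutators, in one of two cases, they split the double difference of $b$
into averages and absorb its norm. That step is the closest precedent for
Lemma \ref{lem:osc}, and we claim no novelty for the idea of freezing and absorbing.
Our point is that for $[b,T]$ a splitting into three averages closes by itself, with no
medians, level sets or cases. The reflected rectangles on which the kernel is frozen
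are those of \cite{Hyt,LM}.

The H\"older characterization is proved in \cite{LM} with several chains of shrinking
rectangles and the strong differentiation theorem. For compactness, \cite{LM} selects
disjoint rectangles as in \cite{MO}, applies a lemma in the style of Uchiyama
\cite{Uch}, and then treats $p=q$ and $p<q$ separately. We use instead that cutting
$I^2$ and $I^3$ into $N$ equal parts cuts a Zygmund rectangle into Zygmund rectangles.
This removes the variables $x_1,x_2$ in both problems (Lemma \ref{lem:slice}). What
remains is the classical argument of Campanato \cite{Cam} and Meyers \cite{Mey} on the
line, and the standard fact that a compact subset of $L^q$ is uniformly small on thin
slabs.

For the upper bound we dominate the commutator by a product of Riesz potentials, as in
\cite{LM}. The difficulty is to justify the kernel formula for $[b,T]$. In \cite{LM}
a one-sided version is proved by a local analysis at Lebesgue points, and equality is
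suggested to be likely. We get the equality from three sums over one grid, using only
$L^2$ boundedness and two size estimates. Apart from basic measure theory, our proofs
quote only the one-dimensional Hardy--Littlewood--Sobolev inequality.

\subsection*{Notation}
We write $\ave{f}_E:=|E|^{-1}\int_Ef$, $\langle f,g\rangle:=\int fg$,
$x_{23}:=(x_2,x_3)$ and $I^{23}:=I^2\times I^3$. The space of bounded compactly
supported functions is $L^\infty_c$. The symbol $b\in L^1_{\loc}(\R^3)$ is
complex-valued, and $B(x,y):=b(x)-b(y)$. Constants in $\lesssim$ and $\sim$ may depend
on the exponents and on the constants in the assumptions on $K$ and $T$, but never on
$b$. Note that a Zygmund rectangle has $|R|=\ell(I^3)^2$.

\section{Frozen kernels and necessity results}\label{sec:nec}

\subsection{Non-degenerate kernels}
The assumptions are those of \cite[Section 2]{LM}. Fix $\theta\in(0,1]$, and for
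$t_1,t_2,t_3>0$ let
\[
 \size_Z(t_1,t_2,t_3):=\frac1{t_1t_2t_3}
 \Big(\frac{t_3}{t_1t_2}+\frac{t_1t_2}{t_3}\Big)^{-\theta}.
\]
The bracket is at least $1$ and at least $t_3/(t_1t_2)$. Hence
\begin{equation}\label{eq:size}
 t_3^{2\gamma}\size_Z(t_1,t_2,t_3)\le(t_1t_2t_3)^{\gamma-1},
 \qquad 0\le\gamma\le\theta.
\end{equation}
We abbreviate $\size_Z(x,y):=\size_Z(|x_1-y_1|,|x_2-y_2|,|x_3-y_3|)$.

Let $\omega\colon[0,1]\to[0,\infty)$ be increasing with $\omega(0+)=0$. A
\emph{Zygmund kernel} is a complex function $K(x,y)$, defined when $x_i\ne y_i$ for all
$i$, such that $|K(x,y)|\lesssim\size_Z(x,y)$ and
\begin{align*}
 |K((x_1',x_{23}),y)-K(x,y)|
 &\lesssim\omega\Big(\frac{|x_1-x_1'|}{|x_1-y_1|}\Big)\size_Z(x,y),\\
 |K((x_1,x_{23}'),y)-K(x,y)|
 &\lesssim\omega\Big(\frac{|x_2-x_2'|}{|x_2-y_2|}
   +\frac{|x_3-x_3'|}{|x_3-y_3|}\Big)\size_Z(x,y)
\end{align*}
whenever $|x_i-x_i'|\le|x_i-y_i|/2$ for all $i$. The same estimates are required of
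$(x,y)\mapsto K(y,x)$.

\begin{defn}
A Zygmund kernel is \emph{non-degenerate} if, for all $y\in\R^3$ and
$\delta_1,\delta_2>0$, and with $\delta_3:=\delta_1\delta_2$, some $x\in\R^3$ satisfies
\[
 |x_i-y_i|>\delta_i\quad(i=1,2,3),\qquad
 |K(x,y)|\gtrsim(\delta_1\delta_2\delta_3)^{-1}.
\]
\end{defn}

In the rest of this section $K$ is a non-degenerate Zygmund kernel.

\subsection{Reflected rectangles and oscillations}

\begin{lem}\label{lem:reflect}
Every Zygmund rectangle $R=I^1\times I^2\times I^3$ has a translate
$\wt R=\wt I^1\times\wt I^2\times\wt I^3$, with $\dist(I^i,\wt I^i)\sim\ell(I^i)$ for
all $i$, such that for some $\kappa\in\C$ we have
\begin{equation}\label{eq:frozen}
 |\kappa|\gtrsim|R|^{-1},\qquad
 |K(x,y)-\kappa|\le|\kappa|/6\quad\text{for }(x,y)\in\wt R\times R.
\end{equation}
\end{lem}

\begin{proof}
Let $A\ge2$. The implicit constants below do not depend on $A$. Write
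$\ell_i:=\ell(I^i)$ and take
$(\delta_1,\delta_2,\delta_3):=(A\ell_1,A\ell_2,A^2\ell_3)$. Non-degeneracy at the
center $c$ of $R$ gives a point $\wt c$. Set $\wt R:=R+\wt c-c$ and
$\kappa:=K(\wt c,c)$. By \eqref{eq:size} with $\gamma=0$,
\[
 \frac1{A^4|R|}=\prod_{i=1}^3\frac1{\delta_i}\lesssim|\kappa|
 \lesssim\prod_{i=1}^3\frac1{|\wt c_i-c_i|}.
\]
Since $|\wt c_i-c_i|>\delta_i$ for every $i$, this forces
$|\wt c_i-c_i|\lesssim\delta_i$ for every $i$. On $\wt R\times R$ we have
$|x_i-y_i|\ge\delta_i-\ell_i\ge\delta_i/2$, and so $\size_Z(x,y)\lesssim|\kappa|$
there.

Move from $(x,y)\in\wt R\times R$ to $(\wt c,c)$ by changing $x_1$, $x_{23}$, $y_1$
and $y_{23}$ in turn. We stay in $\wt R\times R$, and an $i$th coordinate moves by at
most $\ell_i/2\le A^{-1}\delta_i/2$. The continuity estimates give
$|K(x,y)-\kappa|\lesssim\omega(2/A)|\kappa|$. It remains to fix a large $A$, depending
only on $K$.
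\end{proof}

Choose such an $\wt R$ for each $R$, and define
\[
 \Gamma(R):=\sup_{|f|\le1_R,\ |g|\le1_{\wt R}}
 \Big|\iint B(x,y)K(x,y)f(y)g(x)\ud y\ud x\Big|.
\]
This is finite, as $K$ is bounded and $B$ is integrable on $\wt R\times R$.

\begin{lem}\label{lem:osc}
For every Zygmund rectangle $R$ we have $\osc(b,R)\lesssim\Gamma(R)/|R|$.
\end{lem}

\begin{proof}
Put
\[
 \Theta:=\frac{\Gamma(R)}{|\kappa|}+\frac16\|B\|_{L^1(\wt R\times R)}<\infty.
\]
Writing $1=K/\kappa+(1-K/\kappa)$ and using \eqref{eq:frozen}, we get
\begin{equation}\label{eq:nokernel}
 \Big|\iint B(x,y)f(y)g(x)\ud y\ud x\Big|\le\Theta,
 \qquad|f|\le1_R,\ |g|\le1_{\wt R}.
\end{equation}
Now split
\[
 B(x,y)=\big[b(x)-\ave{b}_R\big]+\big[\ave{b}_R-\ave{b}_{\wt R}\big]
 +\big[\ave{b}_{\wt R}-b(y)\big].
\]
Each bracket has norm at most $\Theta$ in $L^1(\wt R\times R)$. For the first, take
$f=1_R$ in \eqref{eq:nokernel}. The integral becomes $|R|\int(b-\ave{b}_R)g$, and we
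take the supremum over $g$. For the third, take $g=1_{\wt R}$ and the supremum over
$f$. For the second, take $f=1_R$ and $g=1_{\wt R}$.

Thus $\Theta\le\Gamma(R)/|\kappa|+\Theta/2$, that is,
$\Theta\le2\Gamma(R)/|\kappa|\lesssim|R|\Gamma(R)$. The bound for the third bracket now
gives
\[
 \osc(b,R)\le2\big\langle|b-\ave{b}_{\wt R}|\big\rangle_R
 \le\frac{2\Theta}{|R|^2}\lesssim\frac{\Gamma(R)}{|R|}.\qedhere
\]
\end{proof}

\subsection{Necessary conditions for boundedness}
For $1<p\le q<\infty$ and $\alpha=1/p-1/q$, the off-diagonal constant of \cite{LM} is
\[
 \Off_p^q:=\sup\frac1{|P|^{1+\alpha}}
 \Big|\iint B(x,y)K(x,y)f(y)g(x)\ud y\ud x\Big|.
\]
The supremum is over Zygmund rectangles $P$, their translates $Q$ with
$\dist(P^i,Q^i)\sim\ell(P^i)$ for all $i$, and functions $|f|\le1_P$, $|g|\le1_Q$.
As in \cite{LM}, the constants in $\sim$ are fixed so that the pairs $(R,\wt R)$ are
admitted.

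When $T$ is an SIO with kernel $K$, the necessity results use only one property of
its commutator, again as in \cite{LM}. Namely,
\begin{equation}\label{eq:rep}
 \langle[b,T]f,g\rangle=\iint B(x,y)K(x,y)f(y)g(x)\ud y\ud x
\end{equation}
for bounded $f$ and $g$ supported in rectangles that are separated in each coordinate.
By H\"older's inequality, $\Off_p^q\le\|[b,T]\|_{L^p\to L^q}$.

\begin{thm}\label{thm:lower}
Let $K$ be a non-degenerate Zygmund kernel, $b\in L^1_{\loc}$, $1<p\le q<\infty$ and
$\alpha=1/p-1/q$. Then $\|b\|_{\bmo_Z^\alpha}\lesssim\Off_p^q$.
\end{thm}

\begin{proof}
Insert $\Gamma(R)\le|R|^{1+\alpha}\Off_p^q$ in Lemma \ref{lem:osc}.
\end{proof}

The next lemma involves no kernel. It serves both here and in Section \ref{sec:compact}.

\begin{lem}[Slicing]\label{lem:slice}
Let $b\in L^1_{\loc}$, and suppose that $\osc(b,R)\to0$ as $|R|\to0$, uniformly over
Zygmund rectangles. Then $b(x)=\beta(x_3)$ a.e.\ for some $\beta\in L^1_{\loc}(\R)$.
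Consequently, for all Zygmund rectangles and all $\alpha\ge0$,
\begin{equation}\label{eq:oneD}
 \calO_\alpha(b,R)=\ell(I^3)^{-2\alpha}\osc(\beta,I^3).
\end{equation}
\end{lem}

\begin{proof}
Fix a Zygmund rectangle $R=I^1\times I^2\times I^3$, and let $E_i$ denote averaging
over $I^i$ in the $i$th variable. Cut both $I^2$ and $I^3$ into $N$ equal parts. This
partitions $R$ into $N^2$ Zygmund rectangles $S=I^1\times J^2\times J^3$ of measure
$|R|/N^2$. Since $E_1$ preserves constants and is a contraction on $L^1(S)$,
\[
 \int_R|b-E_1b|\le\sum_S2\int_S|b-\ave{b}_S|\le2|R|\max_S\osc(b,S).
\]
Letting $N\to\infty$ gives $b=E_1b$ a.e.\ on $R$, and by symmetry $b=E_2b$ a.e.\ on
$R$. So on $R$ the function $b$ agrees a.e.\ with $E_1E_2b$, which depends only on
$x_3$. The Zygmund rectangles $[-n,n]^2\times[-2n^2,2n^2]$ increase to $\R^3$, and the
claim follows.
\end{proof}

\begin{thm}\label{thm:holder}
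Let $\alpha>0$ be arbitrary and $b\in L^1_{\loc}$. After a modification of $b$ on a
null set,
\[
 \|b\|_{\bmo_Z^\alpha}\sim
 \sup_{x_3\ne y_3}\frac{|b(x)-b(y)|}{|x_3-y_3|^{2\alpha}},
\]
and $b$ depends only on $x_3$ if these quantities are finite.
\end{thm}

\begin{proof}
The estimate $\lesssim$ is immediate from $\ell(I^3)^{2\alpha}=|R|^\alpha$. Conversely,
let $m:=\|b\|_{\bmo_Z^\alpha}<\infty$. Lemma \ref{lem:slice} applies, so
$b(x)=\beta(x_3)$ a.e.\ and $\osc(\beta,I)\le m|I|^{2\alpha}$ for all intervals $I$.

We finish as in \cite{Cam,Mey}. Let $s<t$ be Lebesgue points of $\beta$, and put
$I:=[s,t]$ and $I_k:=[s,s+2^{-k}|I|]$. Then
\[
 |\beta(s)-\ave{\beta}_I|
 \le\sum_{k\ge0}|\ave{\beta}_{I_{k+1}}-\ave{\beta}_{I_k}|
 \le2\sum_{k\ge0}\osc(\beta,I_k)\lesssim m|I|^{2\alpha},
\]
and the same holds for $\beta(t)$. Hence $|\beta(s)-\beta(t)|\lesssim m|s-t|^{2\alpha}$
on a set of full measure. Extend $\beta$ from this set to $\R$ by continuity.
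\end{proof}

\section{Sufficiency in the off-diagonal case}\label{sec:suff}
In this section $T$ is a linear operator with the following three properties.
\begin{enumerate}
\item[(T1)] $T$ is bounded on $L^2(\R^3)$.
\item[(T2)] There is a kernel with $|K(x,y)|\lesssim\size_Z(x,y)$ such that
\[
 \langle Tf,g\rangle=\iint K(x,y)f(y)g(x)\ud y\ud x
\]
for $f=f_1\otimes f_{23}$ and $g=g_1\otimes g_{23}$ in $L^\infty_c$ with
$\supp f_1\cap\supp g_1=\emptyset$ and $\supp f_{23}\cap\supp g_{23}=\emptyset$.
\item[(T3)] For each interval $L$ there is a partial kernel with
\[
 |K_L(x_{23},y_{23})|\lesssim|L|^2\size_Z(|L|,|x_2-y_2|,|x_3-y_3|)
\]
such that, for $u,v\in L^\infty_c(\R^2)$ with disjoint supports,
\[
 \langle T(1_L\otimes u),1_L\otimes v\rangle
 =\iint K_L(x_{23},y_{23})u(y_{23})v(x_{23})\ud y_{23}\ud x_{23}.
\]
\end{enumerate}
Every Zygmund CZO in the sense of \cite{HLMV} and \cite[Section 3]{LM} has these
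properties: (T2) and (T3) belong to the definition, and such operators are bounded on
$L^2$ by \cite{HLMV}. We need neither kernel continuity nor non-degeneracy here.

\begin{thm}\label{thm:upper}
Let $T$ satisfy \textup{(T1)--(T3)}, let $1<p<q<\infty$ with
$\alpha:=1/p-1/q\le\theta$, and let $b\in\bmo_Z^\alpha$. Then \eqref{eq:rep} holds for
all $f,g\in L^\infty_c$, with an absolutely convergent integral, and
\[
 \|[b,T]\|_{L^p\to L^q}\lesssim\|b\|_{\bmo_Z^\alpha}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:holder} and homogeneity we may assume that $b(x)=\beta(x_3)$ with
$|\beta(s)-\beta(t)|\le|s-t|^{2\alpha}$. In particular $b$ is locally bounded, so
$[b,T]f$ is defined for $f\in L^\infty_c$. Taking $\gamma=\alpha$ in \eqref{eq:size}
gives
\begin{align}
 |B(x,y)K(x,y)|&\lesssim\prod_{i=1}^3|x_i-y_i|^{\alpha-1},\label{eq:full}\\
 |(\beta(x_3)-\beta(y_3))K_L(x_{23},y_{23})|
 &\lesssim|L|^{1+\alpha}\prod_{i=2}^3|x_i-y_i|^{\alpha-1}.\label{eq:partial}
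\end{align}
Both right-hand sides are locally integrable. By (T1) and \eqref{eq:full}, both sides
of \eqref{eq:rep} are continuous when $f$ and $g$ converge boundedly and a.e., with
supports in a fixed cube. It is therefore enough to prove \eqref{eq:rep} for $f=1_P$
and $g=1_Q$, where $P$ and $Q$ are dyadic cubes.

Let $\eps=2^{-n}$ be smaller than the side lengths of $P$ and $Q$, and let
$L,L',M,M'$ run over the dyadic intervals of length $\eps$. Put
\[
 f_M:=f1_{\R^2\times M},\qquad f_{L,M}:=f1_{L\times\R\times M},
\]
and likewise for $g$. Each $f_{L,M}$ is either $0$ or
$1_L\otimes1_{P^2\times M}$. We split
\begin{align*}
 \langle[b,T]f,g\rangle
 &=\sum_M\langle[b,T]f_M,g_M\rangle
  +\sum_L\sum_{M\ne M'}\langle[b,T]f_{L,M},g_{L,M'}\rangle\\
 &\quad+\sum_{L\ne L'}\sum_{M\ne M'}\langle[b,T]f_{L,M},g_{L',M'}\rangle
 =:\Sigma_1+\Sigma_2+\Sigma_3.
\end{align*}

In the $M$th term of $\Sigma_1$, subtract from $b$ the value of $\beta$ at the center
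of $M$. The commutator does not change, and the new symbol is at most $\eps^{2\alpha}$
in modulus on $\R^2\times M$. By (T1) and the Cauchy--Schwarz inequality,
\[
 |\Sigma_1|\lesssim\eps^{2\alpha}\sum_M\|f_M\|_{L^2}\|g_M\|_{L^2}
 \le\eps^{2\alpha}\|f\|_{L^2}\|g\|_{L^2}.
\]

Multiplication by $b$ affects only the $x_{23}$-factor of a tensor product. So (T3)
applies to the terms of $\Sigma_2$, and (T2) to those of $\Sigma_3$. If the two
intervals in a pair touch, first shrink one of them slightly and then pass to the limit,
using (T1) together with \eqref{eq:partial} or \eqref{eq:full}. At most $\ell(P)/\eps$
intervals $L$ contribute to $\Sigma_2$, so \eqref{eq:partial} gives
\[
 |\Sigma_2|\lesssim\frac{\ell(P)}{\eps}\,\eps^{1+\alpha}
 \int_{Q^{23}}\int_{P^{23}}\prod_{i=2}^3|x_i-y_i|^{\alpha-1}\ud y_{23}\ud x_{23}
 =C_{P,Q}\,\eps^\alpha.
\]
Finally, $\Sigma_3$ is the integral in \eqref{eq:rep} restricted to those $(x,y)$ for
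which $x_i$ and $y_i$ lie in different grid intervals for both $i=1$ and $i=3$. As
$\eps\to0$ it converges to the whole integral, by \eqref{eq:full} and dominated
convergence. This proves \eqref{eq:rep}.

Let $I_\alpha^i$ be convolution with $|t|^{\alpha-1}$ in the $i$th variable. By
\eqref{eq:rep} and \eqref{eq:full} we have
$|[b,T]f|\lesssim I_\alpha^1I_\alpha^2I_\alpha^3|f|$ a.e. The
Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{St} says that
convolution with $|t|^{\alpha-1}$ is bounded from $L^p(\R)$ to $L^q(\R)$ when
$1<p<q<\infty$ and $\alpha=1/p-1/q$. Combined with Minkowski's integral inequality, it
gives
\[
 \|I_\alpha^1F\|_{L^q}
 \lesssim\big\|\|F\|_{L^p_{x_1}}\big\|_{L^q_{x_{23}}}
 \le\big\|\|F\|_{L^q_{x_{23}}}\big\|_{L^p_{x_1}}.
\]
Apply this to $F=I_\alpha^2I_\alpha^3|f|$, and repeat in $x_2$ and then in $x_3$. The
result is $\|[b,T]f\|_{L^q}\lesssim\|f\|_{L^p}$ for all $f$ in the dense subspace
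$L^\infty_c$.
\end{proof}

\begin{rem}
As noted in \cite{LM}, the condition $\alpha\le\theta$ can be dropped if
$\theta\ge1/2$, because Theorem \ref{thm:holder} leaves only constant symbols when
$\alpha>1/2$.
\end{rem}

\section{Necessary conditions for compactness}\label{sec:compact}
We return to the weak kernel assumptions of Section \ref{sec:nec}. The cases $p=q$ and
$p<q$ are treated together.

\begin{thm}\label{thm:compact}
Let $T$ be an SIO with a non-degenerate Zygmund kernel, $b\in L^1_{\loc}$ and
$1<p\le q<\infty$. If $[b,T]\colon L^p\to L^q$ is compact, then $b$ is a.e.\ constant.
\end{thm}

\begin{proof}
Let $\alpha=1/p-1/q$ and $\eta>0$. Cover the image under $[b,T]$ of the unit ball of
$L^p$ by finitely many $L^q$-balls of radius $\eta$, with centers $h_k\in L^\infty_c$.
By Lemma \ref{lem:osc}, \eqref{eq:rep} and H\"older's inequality, every Zygmund
rectangle satisfies
\[
 \calO_\alpha(b,R)\lesssim\frac{\Gamma(R)}{|R|^{1+\alpha}}
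 \le\sup_{\|f\|_{L^p}\le1}\|1_{\wt R}[b,T]f\|_{L^q}
 \le\eta+\max_k\|1_{\wt R}h_k\|_{L^q}.
\]
The functions $h_k$ are bounded and supported in one cube, and $\wt R$ has the same side
lengths as $R$. So the last term is at most $C_\eta\min_i\ell(I^i)^{1/q}$. Since $\eta$
is arbitrary,
\begin{equation}\label{eq:thin}
 \calO_\alpha(b,R)\to0\quad\text{uniformly as }\min_i\ell(I^i)\to0.
\end{equation}

As $|R|=\ell(I^3)^2$, this verifies the hypothesis of Lemma \ref{lem:slice}, and so
$b(x)=\beta(x_3)$ a.e. Given an interval $I$, apply \eqref{eq:oneD} and \eqref{eq:thin}
to the Zygmund rectangles $R_n:=[0,1/n]\times[0,n|I|]\times I$. We get
\[
 |I|^{-2\alpha}\osc(\beta,I)=\calO_\alpha(b,R_n)\to0,\qquad n\to\infty.
\]
Thus $\beta$ is a.e.\ constant on every interval, and hence on $\R$.
\end{proof}

\begin{rem}
The bi-parameter analogue pointed out in \cite{LM} has the same proof. On
$\R^{d_1}\times\R^{d_2}$, replace $\size_Z$ by $\prod_i|x_i-y_i|^{-d_i}$ and assume the
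continuity estimate in each of $x_1,x_2,y_1,y_2$. Non-degeneracy now means that for all
$y$ and $\delta_1,\delta_2>0$ some $x$ satisfies $|x_i-y_i|>\delta_i$ and
$|K(x,y)|\gtrsim\delta_1^{-d_1}\delta_2^{-d_2}$. With $\delta_i=A\ell(I^i)$, the proofs
of Lemmas \ref{lem:reflect} and \ref{lem:osc} apply to every product of cubes
$R=I^1\times I^2$, and compactness again gives \eqref{eq:thin}. Slicing one cube while
keeping the other gives $b=E_1b=E_2b$ a.e.\ on $R$, so $b$ is constant.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ALM} E. Airta, K. Li and H. Martikainen,
\emph{Zygmund dilations: bilinear analysis and commutator estimates},
Trans. Amer. Math. Soc. \textbf{378} (2025), 4581--4625.

\bibitem{Cam} S. Campanato,
\emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni},
Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 175--188.

\bibitem{FP} R. Fefferman and J. Pipher,
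\emph{Multiparameter operators and sharp weighted inequalities},
Amer. J. Math. \textbf{119} (1997), 337--369.

\bibitem{FLM} B. Foster, K. Li and H. Martikainen,
\emph{Flag multiresolutions: T1, paraproducts and commutators}, arXiv:2609.38092.

\bibitem{Hyt} T. Hyt\"onen,
\emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian
operator}, J. Math. Pures Appl. \textbf{156} (2021), 351--391.

\bibitem{HLMV} T. Hyt\"onen, K. Li, H. Martikainen and E. Vuorinen,
\emph{Multiresolution analysis and Zygmund dilations}, arXiv:2203.15777.

\bibitem{HW} T. Hyt\"onen and L. Wu,
\emph{Schatten properties of commutators of fractional integrals on spaces of
homogeneous type}, arXiv:2511.02686.

\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios,
\emph{Commutators of singular integrals revisited},
Bull. Lond. Math. Soc. \textbf{51} (2019), 107--119.

\bibitem{LL} J. Li and K. Li, \emph{Complex median method}, arXiv:2609.28088.

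\bibitem{LM} K. Li and H. Martikainen,
\emph{On entangled and multi-parameter commutators}, arXiv:2412.02497.

\bibitem{MO} H. Martikainen and T. Oikari,
\emph{On the compactness of the bi-commutator}, arXiv:2405.05460.

\bibitem{Mey} N. G. Meyers,
\emph{Mean oscillation over cubes and H\"older continuity},
Proc. Amer. Math. Soc. \textbf{15} (1964), 717--721.

\bibitem{NW} A. Nagel and S. Wainger,
\emph{$L^2$ boundedness of Hilbert transforms along surfaces and convolution operators
homogeneous with respect to a multiple parameter group},
Amer. J. Math. \textbf{99} (1977), 761--785.

\bibitem{RS} F. Ricci and E. M. Stein,
\emph{Multiparameter singular integrals and maximal functions},
Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 637--670.

\bibitem{St} E. M. Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, 1970.

\bibitem{Uch} A. Uchiyama,
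\emph{On the compactness of operators of Hankel type},
T\^ohoku Math. J. (2) \textbf{30} (1978), 163--171.

\bibitem{WZ} Z. Wei and H. Zhang,
\emph{Complex median method and Schatten class membership of commutators},
arXiv:2411.05810.

\end{thebibliography}

\end{document}
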